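# Irregularity sheaves and absence of confluence in arbitrary relative dimension

Claude

*Autonomous unpublished manuscript*

1. Introduction.
2. Irregularity sheaves, good formal structures, polar degrees.
3. Isolated characteristic points and their deformations.
4. Absence of confluence at an isolated characteristic point.
5. Irregularity along a fibre of a ruled surface.
6. Semicontinuity of the polar degrees.
7. Very affine families.

*Abstract.* Malgrange's conjecture, proved by André, says that the total irregularity of an integrable meromorphic connection on a family of curves cannot increase under specialization. We prove its analogue for fibres of any dimension, with Mebkhout's irregularity sheaf in place of the irregularity number. The Euler characteristic of this sheaf is lower semicontinuous when the degenerations are isolated, and in very affine families. In projective families, all polar degrees of its characteristic cycle are lower semicontinuous, with no condition on the degenerations.

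## 1. Introduction.

**1.1.** Let $f:Y\to X$ be a smooth morphism of complex manifolds of relative dimension $d\ge1$. Let $Z\subset Y$ be a hypersurface containing no component of a fibre, and put $U=Y\setminus Z$. Let $N$ be an integrable meromorphic connection of rank $r$ with poles along $Z$. We study how the irregularity of the fibre $N_x$ varies with $x\in X$.

Suppose first that $d=1$ and that $Z$ is finite over $X$. Deligne [De] showed that $\sum_{z\in Z_x}(\mathrm{ir}_zN_x+r)$ is lower semicontinuous, even for relative connections. The term $r$ leaves room for confluence, in which colliding poles create irregularity. Malgrange conjectured that integrability rules this out. André [A, 7.1.2] proved it: *the function $x\mapsto\sum_{z\in Z_x}\mathrm{ir}_zN_x$ is lower semicontinuous.*

**1.2.** For arbitrary $d$, the irregularity of $N_x$ is a perverse sheaf $\mathrm{Irr}\,N_x$ on $Z_x$, introduced by Mebkhout [Me]. When $Z_x$ is compact we put
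$$\mathrm{ir}(N_x)=\chi(Z_x,\mathrm{Irr}\,N_x).$$
For $d=1$ this is the sum above. When $Y_x$ is projective, it measures the failure of the comparison theorem between algebraic de Rham and Betti cohomology:
$$\mathrm{ir}(N_x)=(-1)^d\bigl(\chi_{\rm dR}(U_x,N_x)-r\,\chi(U_x)\bigr).\tag{1.2.1}$$

We prove three theorems on the absence of confluence.

**Theorem A** (4.1.3). *Suppose that $Z$ is proper over $X$, and that the set of points of $Z$ where $f$ is characteristic for $N$ is finite over $X$. Then $x\mapsto\mathrm{ir}(N_x)$ is lower semicontinuous.*

**Theorem B** (6.1.2). *Suppose that $Y$ is closed in $X\times\mathbf P^n$. Then every polar degree of the characteristic cycle of $\mathrm{Irr}\,N_x$ is lower semicontinuous in $x$.*

**Theorem C** (7.1.1). *Suppose that the data are algebraic and that $U$ is finite over $X\times\mathbf G_m^n$. Then the right side of (1.2.1) is nonnegative and lower semicontinuous in $x$.*

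For $d=1$, Theorem A is André's theorem. Theorems A and B come from a local inequality (4.1.1). For a holonomic module $M=M(*Z)$ which is regular outside $Z$, and a function $f$ with an isolated characteristic point $P\in f^{-1}(0)$,
$$\dim\,\mathrm{Irr}_{f^{-1}(0)}(M)_P\ \le\ \dim\,\phi_f(\mathrm{Irr}_ZM)_P .$$

Two simpler statements that one might expect are false as soon as $d=2$. In a general projective family, neither $\mathrm{ir}(N_x)$ nor the individual multiplicities of the characteristic cycle are lower semicontinuous (2.4.1).

**1.3.** Sabbah [S1] related Malgrange's conjecture to the existence of good formal structures after blowing up, later established by Kedlaya [Ke1, Ke2] and Mochizuki [Mo]. Kedlaya [Ke3] extended André's inequality to higher dimension as the nefness of the irregularity b-divisor. Hu and Yang [HY1] proved the semicontinuity of total dimension divisors of étale sheaves.

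Semicontinuity of divisors concerns only the last polar degree in Theorem B, which is the degree of the irregularity divisor. The other degrees also involve the singularities of $Z_x$ and the turning points of $N_x$. Formulas for characteristic cycles of connections are given by Hu and Teyssier [HT] and by Kudomi and Takeuchi [KT]. Hu and Yang [HY2] observed that characteristic cycles of étale sheaves fail to be semicontinuous in higher relative dimension.

**1.4.** We use André's theorem and do not reprove it. Applied to local direct images, it shows that the left side of our local inequality cannot decrease when $f$ is deformed (§3).

We then pass to the cover $u^n=h$, where $h$ is an equation of $Z$, and deform $f$ into $f+su$. The cover multiplies all invariants by $n$. The deformation moves all but a bounded number of the topological vanishing cycles off $Z$. An inequality of Deligne's type therefore suffices, since its error term disappears as $n\to\infty$ (§4). The idea of removing Deligne's rank term by ramification is taken from [A, 7.2], where it is applied at a normal crossing.

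Nonisolated degenerations are reduced to isolated ones by a pencil and an intersection computation on a ruled surface (§§5, 6).

## 2. Irregularity sheaves, good formal structures, polar degrees.

We refer to [K] and [KS] for the standard facts on $\mathcal D$-modules and constructible sheaves.

**2.1. Irregularity functions.** Until §7, all $\mathcal D$-modules are analytic. Holonomic modules have good filtrations [Ma]. Hence projective direct images preserve holonomicity and commute with duality, localization and the de Rham functor. We normalize $\mathrm{DR}\,M$ to be perverse, and write $\chi_M$ for its pointwise Euler characteristic.

Restrictions $M|_T$ are derived pullbacks of $\mathcal O$-modules. If $g:Y'\to Y$ is noncharacteristic for $M$, then
$$\chi_{g^*M}=(-1)^{\dim Y-\dim Y'}g^*\chi_M .$$
Integrals and direct images of constructible functions are taken with respect to the Euler characteristic.

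Let $T$ be a hypersurface and $j$ the inclusion of its complement. Mebkhout's theorem [Me] gives an exact sequence of perverse sheaves
$$0\to\mathrm{Irr}_TM\to\mathrm{DR}\,M(*T)\to Rj_*j^{-1}\mathrm{DR}\,M\to0 .\tag{2.1.1}$$
The last term has Euler characteristic zero at every point of $T$. So the Euler characteristic function of $\mathrm{Irr}_TM$ is
$$I_T(M)=1_T\cdot\chi_{M(*T)} .$$
This function is additive in $M$, extends to complexes, and commutes with projective direct images. It vanishes where $M$ is regular. On a curve it is the usual irregularity.

If $T$ is smooth, the cone of $M\to M(*T)$ is the direct image of $M|_T$. Therefore
$$I_T(M)=\chi_M+\chi_{M|_T}\quad\text{on }T.\tag{2.1.2}$$
In particular $I_T(M)$ vanishes wherever $T$ is noncharacteristic.

**2.2. Admissible pairs.**

**Definition 2.2.1.** A pair $(M,Z)$, consisting of a holonomic module and a hypersurface, is *admissible* if $M=M(*Z)$ and $M$ is regular outside $Z$. We put $\iota(M)=1_Z\cdot\chi_M=I_Z(M)$. Likewise we put $\iota(M|_T)=1_{Z\cap T}\cdot\chi_{M|_T}$ for a submanifold $T$.

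Meromorphic connections give admissible pairs. For a smooth hypersurface $T$, formula (2.1.2) and regularity outside $Z$ give
$$I_T(M)=\iota(M)+\iota(M|_T)\quad\text{on }T.\tag{2.2.2}$$

**Lemma 2.2.3.** *In the situation of 1.1, suppose that $Z$ is proper over $X$. Then the functions $\iota(N_x)$ together form a constructible function on $Y$.*

**Proof.** By Sard's theorem and properness, $f$ is noncharacteristic along $Z$ over the complement of a nowhere dense analytic subset $X'\subset X$. There $\iota(N_x)=(-1)^{\dim X}\iota(N)|_{Y_x}$. Pull back to a resolution of $X'$ and use induction on $\dim X$. ∎

The functions in Theorems A and B are thus constructible. Their semicontinuity can be checked after base change to a disc.

**2.3. Good formal structures.** Let $D$ be a divisor with simple normal crossings. A connection $N$ with poles on $D$ is *good* if, formally at each point and after ramification along $D$, it is a sum $\bigoplus\mathcal E^{\varphi}\otimes\mathcal R_\varphi$ with each $\mathcal R_\varphi$ regular. Each nonzero exponent $\varphi$, and each nonzero difference of exponents, must be a unit divided by a nonconstant monomial in the equations of $D$.

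Exponents are taken modulo holomorphic functions and counted with multiplicity $\mathrm{rk}\,\mathcal R_\varphi$. They converge, and they also give the exponents at nearby points (see [S2, §2]).

Every connection becomes good after blowing up. We use this for analytic surfaces [Ke1] and for algebraic varieties [Ke2, Mo].

For a component $E$ of $D$, let $\mathrm{ir}_EN$ be the generic irregularity along $E$. Let $E^\circ$ be the complement in $E$ of the other components. If $N$ is good, then
$$\iota(N)=(-1)^{\dim Y-1}\sum_E\mathrm{ir}_EN\cdot1_{E^\circ}.\tag{2.3.1}$$
See [S2, §2], and also [HT], [KT].

**2.4. Polar degrees.** For a constructible function $\beta$ on $\mathbf P^n$ and $0\le k<n$, put
$$c_k(\beta)=(-1)^k\int_{L\setminus(H\cup H')}\beta .$$
Here $L$ is a general linear subspace of codimension $k$, and $H,H'$ are general hyperplanes. By the microlocal index formula, these are the multidegrees of the projectivized characteristic cycle of $\beta$ in $\mathbf P^n\times\check{\mathbf P}^n$. We call them its *polar degrees*. They are nonnegative when $\beta$ comes from a perverse sheaf.

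**Counterexamples 2.4.1.**

1) Take $\mathcal E^{tx}$ on $\mathbf A^2\subset\mathbf P^2$, with parameter $t$. By (1.2.1), $\mathrm{ir}(N_t)=-1$ for $t\ne0$, whereas $\mathrm{ir}(N_0)=0$.

2) Take $\mathcal E^{t/x^2+y/x}$ near the origin of $\mathbf A^2$, with $Z=\{x=0\}$. For $t\neq0$ it is good, and the characteristic cycle of $\mathrm{Irr}\,N_t$ is $2\,T^*_Z\mathbf A^2$. For $t=0$, one blow-up and (2.3.1) give $T^*_Z\mathbf A^2+T^*_0\mathbf A^2$. A new component has appeared.

## 3. Isolated characteristic points and their deformations.

**3.1. Statement.** Let $M$ be holonomic. A point $Q$ is *characteristic* for a function $f$ if $df(Q)\in\mathrm{Char}\,M$. Suppose that no point near $P$, except possibly $P$ itself, is characteristic. With $T=\{f=f(P)\}$, put
$$m_P(M,f)=\dim\phi_{f-f(P)}(\mathrm{DR}\,M)_P,\qquad i_P(M,f)=I_T(M)(P).$$

For a perverse sheaf $K$, the vanishing cycles at such a point are concentrated in perverse degree $0$. Their dimension is $(\chi_K-\psi_f\chi_K)(P)$, where $\psi_f$ denotes integration over the Milnor fibre. It is also the intersection multiplicity of $\mathrm{CC}(K)$ with the graph of $df$. Its sum over the nearby characteristic points is therefore conserved when $f$ is deformed.

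**Proposition 3.1.1.** *Suppose in addition that $f$ is a submersion at $P$.*

*(i) We have $i_P(M,f)\le m_P(M,f)$.*

*(ii) Let $f_s$ be a holomorphic one-parameter deformation of $f=f_0$. For small $s$,*
$$i_P(M,f)\le\sum_Qi_Q(M,f_s),$$
*where $Q$ runs over the characteristic points of $f_s$ near $P$.*

**3.2. Proof of 3.1.1.** Assume $f(P)=0$. Choose coordinates $(y_1,\dots,y_d,w,s)$ on $Y\times\mathbf C$, centred at $(P,0)$, with $w=f_s$. Put $q=(w,s)$ and $\mathcal M=M\boxtimes\mathcal O$. The map $q$ is characteristic for $\mathcal M$ exactly on
$$C=\{(Q,s):df_s(Q)\in\mathrm{Char}\,M\},$$
and $C$ is finite over the $s$-line.

*The local direct image.* By the microlocal Bertini–Sard theorem, there is a small closed ball $B$ in the $y$-space whose boundary is noncharacteristic for $M|_{f=0}$. For a suitable small bidisc $S$ in the $(w,s)$-plane, $C$ misses $\partial B\times S$, and $C\cap(B\times S)$ is finite over the $s$-disc. Moreover, by compactness,
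$$\text{no nonzero conormal vector to }\partial B\times S\text{ lies in }\mathrm{Char}\,\mathcal M+q^*T^*S.\tag{3.2.1}$$

Let $G$ be the direct image on $S$ of the relative de Rham complex of $\mathcal M$, placed in degrees $[-d,0]$ and restricted to $B\times S$. These conditions say that $(\mathcal M,\mathbf C_{B\times S})$ is a relatively elliptic pair with proper support. By [HS], [SS], the direct image of such a pair has $\mathcal D_S$-coherent cohomology.

By construction $\mathrm{DR}\,G=Rq_*(\mathrm{DR}\,\mathcal M|_{B\times S})$. The formation of $G$ commutes with fixing the value of $s$ or $w$, since these restrictions are cones of multiplication by functions on $S$.

By (3.2.1), the boundary contributes nothing outside the zero section to the microsupport of $\mathrm{DR}\,G$. This microsupport is $\mathrm{Char}\,G$ [KS, §11.3]. Each point of $C$ contributes one line of covectors. Hence $G$ is holonomic, and its cohomology is $\mathcal O$-coherent outside a curve $\Delta\supset q(C)$ which is finite over the $s$-disc.

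*Its irregularity.* Let $G_s$ be the restriction of $G$ to a line on which $s$ is constant. The vanishing cycles of $\mathrm{DR}\,G_s$ at $w$ are the direct sum of those of $\mathrm{DR}\,M$ at the characteristic points in $f_s^{-1}(w)$. They are concentrated in degree $0$. So for $j\ne0$, the module $\mathcal H^jG_s$ has no vanishing cycles and is a nonsingular connection.

Apply (2.1.2) on the $w$-disc and on $Y$. With $T=f_s^{-1}(w)$, we get
$$\mathrm{ir}_w\,\mathcal H^0G_s=\int_B(\chi_M+\chi_{M|_T})=\sum_{Q\in T}i_Q(M,f_s).\tag{3.2.2}$$

On a disc, the irregularity of a holonomic module at a point is at most the multiplicity of the cotangent fibre in its characteristic cycle. For $\mathcal H^0G_0$ at $0$, this multiplicity is $m_P(M,f)$. This proves (i).

The modules $(\mathcal H^jG)(*\Delta)$ are integrable meromorphic connections, hence $\mathcal O$-flat. So $(\mathcal H^0G)(*\Delta)$ restricts on each line to the localization of $\mathcal H^0G_s$. André's theorem for this connection, together with (3.2.2), gives (ii). ∎

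## 4. Absence of confluence at an isolated characteristic point.

**4.1. Statement.** Let $(M,Z)$ be admissible on $Y$, and put $U=Y\setminus Z$. The sequence (2.1.1) splits $m_P(M,f)$ into two nonnegative terms,
$$m_P=m_P^{\rm irr}+m_P^{\rm top}.$$
They count the vanishing cycles of $\mathrm{Irr}_ZM$ and of $Rj_*(\mathrm{DR}\,M|_U)$ respectively.

**Theorem 4.1.1.** *Let $f$ be a nonconstant holomorphic function with an at most isolated characteristic point at $P$. Then*
$$i_P(M,f)\le m_P^{\rm irr}(M,f).$$

**Corollary 4.1.2.** *Suppose also that $f$ is a submersion and $f(P)=0$. Put $M_t=M|_{f=t}$, and let $B$ be a Milnor ball at $P$. For small $t\ne0$,*
$$\iota(M_0)(P)\le\int_{B\cap f^{-1}(t)}\iota(M_t).$$

**Proof.** The right side is $-\psi_f\iota(M)(P)$. By (2.2.2), the left side is $i_P-\iota(M)(P)$. The right side minus the left side is $m_P^{\rm irr}-i_P$. ∎

For a connection of rank $r$, this says that the local jump $m_P-i_P$ of the signed de Rham Euler characteristic is at least $r$ times the local jump for the trivial connection on $U$.

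**Corollary 4.1.3.** *Theorem A holds.*

**Proof.** Being noncharacteristic is preserved by base change, so we may take $X$ to be a disc. Since $Z$ is proper, the preceding computation gives
$$\mathrm{ir}(N_t)-\mathrm{ir}(N_0)=\int_{Z_0}\bigl(\iota(N)-\psi_f\iota(N)-I_{Y_0}(N)\bigr).$$
The integrand vanishes outside a finite set, where it equals $m_P^{\rm irr}-i_P\ge0$. ∎

**4.2. Kummer covers.** We begin the proof of 4.1.1. If $P\notin Z$, both sides vanish, so assume $P\in Z$. After embedding $Y$ by the graph of $f$, we may assume that $f$ is a submersion. Write $i,m^{\rm irr},m^{\rm top}$ for the three invariants at $P$, and let $h$ be a local equation of $Z$.

On $Y\times\mathbf C$, with coordinate $u$ on the second factor, put
$$M_n=\mathcal H^1_{[u^n=h]}(M\boxtimes\mathcal O).$$
Over $U$, this is the pullback of $M$ to the étale cover $u^n=h$, pushed into $U\times\mathbf C$. The pair $(M_n,Z\times\mathbf C)$ is admissible.

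**Lemma 4.2.1.** *The point $P'=(P,0)$ is an at most isolated characteristic point of $f$ for $M_n$. The three invariants of $(M_n,f)$ at $P'$ are $ni$, $nm^{\rm irr}$ and $nm^{\rm top}$.*

**Proof.** The projection $p$ to $Y$ is finite on the support of $M_n$, and $P'$ is the only point of this support above $P$. We have
$$p_+M_n=\bigoplus_{k=0}^{n-1}Mh^{k/n}.$$
For a module localized along $Z$, twisting by $h^\alpha$ does not change the local Euler characteristics [S2, Theorem 1.3]. It therefore does not change the characteristic cycle either.

Since $p$ is finite on the support, $p_*\mathrm{CC}(M_n)$ is computed by a proper intersection with positive multiplicities. So a covector of $Y$ whose pullback lies in $\mathrm{Char}\,M_n$ lies in $\mathrm{Char}\,p_+M_n=\mathrm{Char}\,M$. This proves the first assertion.

The second follows from the invariance under twisting, applied to $M$ and to its localization along $\{f=f(P)\}$. ∎

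**Lemma 4.2.2.** *There is a constant $b$ such that, for every large $n$ and every sufficiently small $s\neq0$,*
$$\sum_{Q\in Z\times\mathbf C}m_Q^{\rm top}(M_n,f+su)\le b .$$
*The sum runs over the characteristic points near $P'$.*

**Proof.** Put $\Lambda=\mathrm{CC}(M|_U)$. Let $W$ be the closure in $T^*Y\times\mathbf C$ of the cycle
$$\{(y,\ \xi+\sigma\,d\log h,\ \sigma):(y,\xi)\in\Lambda,\ \sigma\in\mathbf C\}.$$
It is an analytic cycle of dimension $\dim Y+1$. Ginsburg's formula ([G, §3]; see also [SV]) states that
$$W\cdot\{\sigma=0\}=\mathrm{CC}\bigl(Rj_*(\mathrm{DR}\,M|_U)\bigr).\tag{4.2.3}$$

We claim that $\sigma=0$ on $W\cap\{h=0\}$. Take a holomorphic arc $(y,\eta,\sigma)$ in $W$ which meets $\{h=0\}$ only at its origin. The Liouville form vanishes on $\Lambda$, so $\eta\,dy=\sigma\,d\log h$ along the arc. The left side is holomorphic, while $d\log h$ has a pole. The claim follows.

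Intersect $W$ with the graph of $df$. By (4.2.3) and isolatedness, near $(y,\sigma)=(P,0)$ we obtain an effective one-dimensional cycle
$$\Gamma=\sum e_k\Gamma_k\subset Y\times\mathbf C,$$
finite of degree $m^{\rm top}$ over the $\sigma$-line. By the claim, no branch $\Gamma_k$ lies in $\{h=0\}$. Let $a_k$ and $b_k$ be the orders of $\sigma$ and $h$ on the normalization of $\Gamma_k$. Then $a_k\ge1$ and $\sum e_ka_k=m^{\rm top}$. Put $b=\sum e_kb_k$.

On the cover of $U$ we have
$$d(f+su)=df+\frac{su}{n}\,d\log h .$$
So a point $(y,u)$ of this cover is characteristic exactly when $(y,-su/n)\in\Gamma$. By associativity of proper intersections, its multiplicity is that of $\Gamma$ with the hypersurface $\sigma=-su(y)/n$, where $u(y)$ is the local branch of $h^{1/n}$. Summing over branches, these points are counted by the intersection of $\Gamma$ with
$$\sigma^n/h=(-s/n)^n .$$

For $n$ large, $\sigma^n/h$ vanishes on $\Gamma_k$ to order $na_k-b_k>0$. It takes each small nonzero value that many times near the origin. The characteristic points outside $Z\times\mathbf C$ thus account for
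$$\sum e_k(na_k-b_k)=nm^{\rm top}-b$$
topological vanishing cycles. By 4.2.1 and conservation, the total is $nm^{\rm top}$. ∎

**4.3. Proof of 4.1.1.** Fix a large $n$, and then a small $s\neq0$. Apply 3.1.1(ii) to $M_n$ and the deformation $f+su$. Points outside $Z\times\mathbf C$ have $i_Q=0$, because $M_n$ is regular there. At the other points use 3.1.1(i). We obtain
$$ni\le\sum_{Q\in Z\times\mathbf C}i_Q\le\sum_{Q\in Z\times\mathbf C}\bigl(m_Q^{\rm irr}+m_Q^{\rm top}\bigr)\le nm^{\rm irr}+b .$$
The last inequality uses conservation for the irregularity sheaf, together with 4.2.1 and 4.2.2. Divide by $n$ and let $n\to\infty$. ∎

## 5. Irregularity along a fibre of a ruled surface.

In this section $X$ is a disc with coordinate $t$, which we shrink freely. Put $S=X\times\mathbf P^1$ and $F=\{t=0\}$. For a holonomic module on $\mathbf P^1$, we write $\mathrm{ir}$ for the sum of its irregularities at all points. For a complex we take the alternating sum.

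**5.1. The irregularity divisor.** Let $G$ be a holonomic module on $S$. Choose a curve $D\supset F$ outside which $G$ is $\mathcal O$-coherent, and put $G'=G(*D)$. Let $\pi:S'\to S$ be a sequence of point blow-ups above $F$ which makes $G'$ good. Put
$$R=\sum_E\mathrm{ir}_E(G')\,E$$
on $S'$, and let $F'$ be the strict transform of $F$.

The first inequality below is a form of [A, 6.2.4]; compare also [Ke3]. We include the argument because the second inequality needs the exact intersection number.

**Proposition 5.1.1.** *We have $R\cdot E\ge0$ for every component $E$ of $\pi^{-1}F$. Moreover $R\cdot F'\ge\mathrm{ir}(G/tG)$.*

**Proof.** Put $\rho=\mathrm{ir}_EG'$. At a point $p$ where $E$ meets another component $E_p$ of $\pi^{-1}D$, write
$$\mathrm{ir}_{E_p}G'=b_p+c_p .$$
Here $b_p$ is the sum of the pole orders along $E_p$ of the exponents which have a pole along $E$. The number $c_p\ge0$ is the same sum for the other exponents.

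Consider the product of the exponents which have a pole along $E$. Its leading term along $E$ is independent of all choices and is invariant under the ramification group. It defines a meromorphic section of $\mathcal O(\rho E)|_E$. By goodness, the divisor of this section is $-\sum b_p\,p$. Hence $\rho E^2=-\sum b_p$, and
$$R\cdot E=\sum_pc_p\ge0 .$$

Now take $E=F'$, and set $c_p=0$ at noncrossing points. It suffices to show that $\mathrm{ir}_p(G/tG)\le c_p$ for each $p\in F$.

Let $y$ be a coordinate of $\mathbf P^1$ at $p$, and put $V=(G/tG)_p\otimes\mathbf C((y))$. The Taylor map
$$G_p\to V[[t]],\qquad v\mapsto\sum_k(\partial_t^kv\bmod t)\,\frac{t^k}{k!},$$
is $\mathcal D$-linear. By Nakayama's lemma, it makes $V((t))$ a quotient of $G'_p\otimes\mathbf C((y))((t))$.

At the point of $F'$ above $p$, the surface $S'$ has coordinates $(y,t/y^m)$ for some $m$. Its completed local ring therefore embeds in $\mathbf C((y))((t))$. After ramification, the composition factors of $G'$ over this field are thus of the form $\mathcal E^\varphi t^ay^{a'}$, with $\varphi$ running over the exponents at that point.

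The composition factors of $V((t))$ have exponents depending only on $y$. They can match only those $\varphi$ which have no pole along $F'$, and the pole orders in $y$ then agree. Hence $\mathrm{ir}(V)\le c_p$. ∎

**Corollary 5.1.2.** *For small $t\ne0$, we have $\mathrm{ir}(G|_F)\le\mathrm{ir}(G|_{\{t\}\times\mathbf P^1})$.*

**Proof.** The left side is at most $\mathrm{ir}(G/tG)$. The right side is $R\cdot\pi^*F\ge R\cdot F'$. ∎

**5.2. Tilting the fibre.** Assume now that the components of $D$ other than $F$ are sections of $S\to X$.

**Proposition 5.2.1.** *Let $\Sigma\subset F$ be a sufficiently large finite set, and let $z$ be a coordinate on $\mathbf P^1$ with $0,\infty\notin\Sigma$. For $Q\in\Sigma$, let $C_Q$ be the level curve of $t+sz$ through $Q$. For all but finitely many $s$,*
$$\int_{\{0\}\times\mathbf G_m}I_F(G)\le\sum_{Q\in\Sigma}I_{C_Q}(G)(Q).$$
*Equality holds if $G$ is pulled back from $X$.*

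**Proof.** Let $\Theta(G)$ be the right side minus the left side. It is additive in $G$.

It vanishes on modules supported at a point. It also vanishes on modules supported on a section, since both sides are then the irregularity at the point where the section meets $F$. On the direct image of a module on $F$ whose singular points lie in $\Sigma$, it equals the total irregularity of that module.

The kernel and cokernel of $G\to G'$ are supported on $D$. Generically along $F$, the cokernel is the direct image of $G/tG$. So, for $\Sigma$ large enough,
$$\Theta(G)\ge\Theta(G')-\mathrm{ir}(G/tG).$$
By 5.1.1, it remains to show that $\Theta(G')\ge R\cdot F'$.

Put $\rho=\mathrm{ir}_FG'$. We may assume that $\Sigma$ contains the turning points and the points where $F$ meets a section. By (2.3.1), $I_F(G')=-\rho$ on $F\setminus\Sigma$. Hence
$$\int_{\{0\}\times\mathbf G_m}I_F(G')=\sum_{Q\in\Sigma}\bigl(\rho+\chi_{G'}(Q)\bigr).$$
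By (2.1.2),
$$I_{C_Q}(G')(Q)=\chi_{G'}(Q)+\mathrm{ir}_Q(G'|_{C_Q}).$$
Let $S_1$ be the blow-up of $\Sigma$. For all but finitely many $s$, the last term is the irregularity $e_Q$ of $G'$ along the exceptional curve above $Q$. Thus $\Theta(G')=\sum_Q(e_Q-\rho)$.

We may assume that $\pi$ factors through a map $\nu:S'\to S_1$. Put $R_1=\nu_*R$, and let $F_1$ be the strict transform of $F$ in $S_1$. The strict transforms of the sections miss $F_1$, and $F_1^2=-\#\Sigma$. Hence $\Theta(G')=R_1\cdot F_1$.

By 5.1.1 and the negativity lemma, $\nu^*R_1-R$ is an effective exceptional divisor. Therefore
$$R_1\cdot F_1=\nu^*R_1\cdot F'\ge R\cdot F'.$$

Finally, suppose that $G$ is pulled back from $X$, and take $D=F$. Then $e_Q=\rho$, and the kernel and cokernel above come from trivial connections on $F$. So $\Theta(G)=0$. ∎

## 6. Semicontinuity of the polar degrees.

**6.1. Statement.**

**Theorem 6.1.1.** *Let $X$ be a disc, let $(M,Z)$ be an admissible pair on $X\times\mathbf P^n$, and let $M_t$ be the derived fibres. For every $k$ and all small $t\ne0$,*
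$$c_k(\iota(M_0))\le c_k(\iota(M_t)).$$

**Corollary 6.1.2.** *Theorem B holds.*

**Proof** (of 6.1.1 $\Rightarrow$ 6.1.2). By 2.2.3 we may take $X$ to be a disc. Push $N$ forward to $X\times\mathbf P^n$. One point needs care: $Z$ need not be cut out on $Y$ by a global hypersurface of $X\times\mathbf P^n$. It is cut out by a hypersurface locally, however.

We therefore prove 6.1.1 under the following weaker hypothesis: $Z$ is a closed analytic subset of $\mathrm{Supp}\,M$, and locally it is the trace on $\mathrm{Supp}\,M$ of a hypersurface which forms an admissible pair with $M$. The function $\iota(M)=1_Z\chi_M$ is still globally defined. Formula (2.2.2) and Theorem 4.1.1 still apply, since they are local. The direct image of $N$ satisfies this hypothesis. ∎

**6.2. Choice of a pencil.** Below, "almost all" refers to Lebesgue measure.

For almost every linear subspace $L$ of codimension $k$, the submanifold $X\times L$ is noncharacteristic for $M$, and $L$ is noncharacteristic for $M_0$. By constructibility, almost every $L$ also computes $c_k$ for $t=0$ and for all small $t$. Replacing $M$ by $M|_{X\times L}$, we reduce to $k=0$. Write $c(t)=c_0(\iota(M_t))$.

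Let $M^{(e)}$ be the pullback of $M$ by $t\mapsto t^e$. Replacing $M$ by $M^{(e)}$ changes neither side of the inequality.

For a pair of independent linear forms $(x_0,x_1)$, put $A=\{x_0=x_1=0\}$ and $z=x_1/x_0$. Almost every pair satisfies the following conditions for all $e\geq1$.

(i) $X\times A$ is noncharacteristic for $M^{(e)}$, and $A$ is noncharacteristic for $M_0$.

(ii) The hyperplanes $x_0=0$ and $x_1=0$ compute $c(t)$ for $t=0$ and for all small $t$.

(iii) On $X\times\{x_0\ne0\}$, the function $t+z$ has isolated characteristic points for $M^{(e)}$.

Condition (i) is generic transversality, and (ii) follows from constructibility. For (iii), fix $x_0$. The part of the characteristic variety where the coefficient of $dt$ is $1$ has dimension at most $n$. Its projection to the $n$-dimensional space of constant one-forms on $\{x_0\neq0\}$ therefore has almost all fibres discrete.

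By Fubini's theorem, we can fix a pencil almost all of whose bases satisfy (i)–(iii). Let $\widetilde{\mathbf P}\subset\mathbf P^n\times\mathbf P^1$ be the blow-up of its axis $A$, and let $\widetilde M$ be the pullback of $M$ to $X\times\widetilde{\mathbf P}$. By (i) this pullback is noncharacteristic. Put
$$q:X\times\widetilde{\mathbf P}\to S=X\times\mathbf P^1,\qquad G=q_+\widetilde M,\qquad\beta=q_*\iota(\widetilde M).$$

**Lemma 6.2.1.** *For $j\ne0$, the module $\mathcal H^jG$ is pulled back from $X$.*

**Proof.** This is the usual weak Lefschetz argument. On $X\times\mathbf P^n\times\mathbf P^1$, with $\kappa$ the inclusion of $X\times\widetilde{\mathbf P}$, there is an exact sequence
$$0\to M\boxtimes\mathcal O\to(M\boxtimes\mathcal O)(*(X\times\widetilde{\mathbf P}))\to\kappa_+\widetilde M\to0 .$$
The divisor $X\times\widetilde{\mathbf P}$ is ample over $S$, so the direct image of the middle term lies in degrees $\le0$. The direct image of the first term is pulled back from $X$. This proves the lemma for $j>0$. Duality gives the case $j<0$. ∎

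Choose a curve $D\supset F$ outside which all $\mathcal H^jG$ are $\mathcal O$-coherent and $\beta$ is constant. The base change $t\mapsto t^e$ is étale outside $F$. After replacing $M$ by a suitable $M^{(e)}$, we may therefore assume that $D$ is the union of $F$ and of sections $D_j$, disjoint outside $F$.

Choose a finite set $\Sigma\subset F$ large enough for 5.2.1 to apply to every $\mathcal H^jG$. We also require that $\Sigma$ contain the points $D_j\cap F$, and that $\beta$ be constant on $F\setminus\Sigma$.

Then choose a basis $(x_0,x_1)$ of the pencil with $0,\infty\notin\Sigma$, and a number $s\ne0$, such that:

- the pair $(x_0,sx_1)$ satisfies (i)–(iii);
- the conclusion of 5.2.1 holds for this $s$;
- the curves $C_Q$ are transverse to the $D_j$.

Put $\tau=t+sz$.

**6.3. Proof of 6.1.1.** The set $A\times\mathbf G_m$ contributes zero to the integral of any function pulled back from $\mathbf P^n$. So (i) and (ii) give
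$$c(t)=\int_{q^{-1}(\{t\}\times\mathbf G_m)}\iota(\widetilde M_t).$$
The fibres over small $t\ne0$ are noncharacteristic. By (2.2.2) and compatibility with direct images,
$$c(t)-c(0)=\int_{\{0\}\times\mathbf G_m}\beta-\int_{\{t\}\times\mathbf G_m}\beta-\int_{\{0\}\times\mathbf G_m}I_F(G).\tag{6.3.1}$$

Let $\beta_S,\beta_F,\beta_j$ be the values of $\beta$ on $S\setminus D$, on $F\setminus\Sigma$ and on $D_j\setminus F$. The Milnor fibre of $\tau$ at $Q\in\Sigma$ is a disc which meets $F$ once, and meets once each $D_j$ passing through $Q$. Hence the first two terms of (6.3.1) together equal
$$\sum_{Q\in\Sigma}(\beta(Q)-\beta_F)-\sum_j(\beta_j-\beta_S)=\sum_{Q\in\Sigma}(\beta-\psi_\tau\beta)(Q).$$

For the third term, apply the inequality of 5.2.1 to $\mathcal H^0G$. By 6.2.1, its equality case applies to the other cohomology modules. We get
$$c(t)-c(0)\ge\sum_{Q\in\Sigma}\bigl(\beta-\psi_\tau\beta-I_{C_Q}(G)\bigr)(Q).\tag{6.3.2}$$

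The function $\tau\circ q$ has no characteristic point on $X\times A\times\mathbf A^1$. Indeed, the covectors of $\mathrm{Char}\,\widetilde M$ are pulled back from $X\times\mathbf P^n$, so they vanish in the $\mathbf A^1$-direction, whereas $d\tau$ does not. By (iii), each compact fibre $q^{-1}(Q)$ thus contains only finitely many characteristic points.

Since $q$ is proper, the term of (6.3.2) indexed by $Q$ equals
$$\sum_{P\in q^{-1}(Q)}\bigl(m_P^{\rm irr}(\widetilde M,\tau\circ q)-i_P(\widetilde M,\tau\circ q)\bigr).$$
This is nonnegative by 4.1.1. ∎

## 7. Very affine families.

**7.1. Statement.** In this section everything is algebraic over $\mathbf C$. For a connection $N$ on a smooth quasi-projective variety $V$ of dimension $d\ge1$, define $\mathrm{ir}(V,N)$ by the right side of (1.2.1).

**Theorem 7.1.1.** *Let $f:U\to X$ be a smooth morphism of smooth varieties, of relative dimension $d\geq1$, which factors through a finite morphism $U\to X\times\mathbf G_m^n$. Let $N$ be a vector bundle with integrable connection on $U$. Then $x\mapsto\mathrm{ir}(U_x,N_x)$ is nonnegative and lower semicontinuous.*

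**7.2. Direct image by a unit.** Let $(\bar V,D)$ be a smooth projective compactification of $V$ on which $N$ is good. By (2.3.1),
$$\mathrm{ir}(V,N)=(-1)^{d-1}\sum_E\mathrm{ir}_EN\cdot\chi(E^\circ).\tag{7.2.1}$$
In particular, $\mathrm{ir}(V,N)$ is unchanged when $N$ is twisted by a regular connection of rank one.

**Lemma 7.2.2.** *Suppose that $V$ is affine. Let $g:V\to\mathbf G_m$ have nonzero order along every component of $D$. Then $\mathrm{ir}(V,N)=\mathrm{ir}(g_+N)$, where the right side includes the points $0$ and $\infty$.*

**Proof.** Blow up strata of $D$ until $g$ extends to a morphism $\bar g:\bar V\to\mathbf P^1$. The connection remains good. For each new component $E$, the variety $E^\circ$ is a $\mathbf G_m$-bundle, so $\chi(E^\circ)=0$.

The irregularity of $g_+N$ at $c\in\mathbf P^1$ is $\int I_{\bar g^{-1}(c)}(N)$. Every old component of $D$ lies over $0$ or $\infty$. These two points therefore contribute exactly (7.2.1).

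It remains to show that each $c\in\mathbf G_m$ contributes zero. On the original model, $d\log g$ has nonzero residues, so it is nowhere zero along $D$ as a logarithmic form. Blowing up strata preserves this property. Hence, near $D$, the fibre $\bar g^{-1}(c)$ is smooth and transverse to all strata.

By (2.3.1), the function $I_{\bar g^{-1}(c)}(N)$ vanishes at these crossing points. It also vanishes on $V$, where $N$ is nonsingular. ∎

**7.3. Proof of 7.1.1.** A good compactification of $U$ over $X$ restricts to good compactifications of the fibres over a dense open subset of $X$. By (7.2.1) and noetherian induction, our function is constructible. We may thus assume that $X$ is a smooth curve, and compare a point $0\in X$ with a general point $x$.

Fix a good compactification of $U$ over $X$, and one of $U_0$. Consider a boundary component of the second, or a boundary component of the first which dominates $X$. Since $U\to X\times\mathbf G_m^n$ is proper, some coordinate of the torus has nonzero order along it.

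There are finitely many such components. So one primitive character $g$ has nonzero order along all of them. Choose coordinates $g,z_2,\dots,z_n$ on the torus.

We use the following standard form of generic vanishing; compare [S2, Part II]. Let $M$ be holonomic on $T\times\mathbf G_m$. Its direct image on $T$, after twisting by $z^\alpha$, is the complex
$$z\partial_z+\alpha:M\to M$$
in degrees $-1$ and $0$. The kernels for distinct classes of $\alpha$ modulo $\mathbf Z$ generate submodules of $M$ whose sum is direct. Since $M$ has finite length, the kernel vanishes for all but finitely many classes.

The direct image of $N$ on $X\times\mathbf G_m^n$ is a single holonomic module, because the map is finite. Choosing $\alpha_n,\dots,\alpha_2$ successively, we can therefore make
$$G=(f,g)_+\bigl(N\otimes z_2^{\alpha_2}\cdots z_n^{\alpha_n}\bigr)$$
a single holonomic module on $X\times\mathbf G_m$. Extend it to $X\times\mathbf P^1$.

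By base change and 7.2.2, its derived fibres satisfy
$$\mathrm{ir}(G_0)=\mathrm{ir}(U_0,N_0),\qquad\mathrm{ir}(G_x)=\mathrm{ir}(U_x,N_x).$$
Corollary 5.1.2 now gives the semicontinuity.

When $X$ is a point, the same construction identifies $\mathrm{ir}(U,N)$ with the total irregularity of a single module on $\mathbf P^1$. This proves nonnegativity. ∎
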